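\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\fy}{\varphi}
\newcommand{\ls}{\lesssim}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Uniform bounds for the energy-critical Zakharov system]{Uniform global bounds for the energy-critical Zakharov system below the ground state}
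\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Zakharov system in dimension $d=4$ in the homogeneous energy space, assuming neither finite mass nor symmetry. We prove that all data below the ground state give global, decaying solutions, with space-time bounds that depend only on the energy. More precisely, the Schr\"odinger component differs from the solution of the focusing cubic NLS with the same datum by $O(\alpha^{-1/200})$ in a global space-time norm, where $\alpha$ is the ion sound speed. Moreover, the endpoint Strichartz estimate holds with the nonlinear wave as potential, uniformly in the solution and in $\alpha$. We also exclude critical elements of infinite mass, which answers a question of Candy and Nakanishi. The main new ingredients are a refined endpoint Strichartz estimate for arbitrary potentials in $L^\infty_tL^2_x$, and an estimate for the resonant interaction which does not use the mass.
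\end{abstract}

\maketitle

\section{Introduction}

The Zakharov system was proposed in \cite{Z} to describe Langmuir waves in a plasma. In its scalar form,
\[
 i\p_tu+\Delta u=nu,\qquad \alpha^{-2}\p_t^2n-\Delta n=\Delta|u|^2,
\]
it couples the envelope $u$ of the electric field to the ion density $n$, and $\alpha>0$ is the speed of sound. We work on $\R^{1+4}$. In terms of $V=n-i(\alpha|\na|)^{-1}\p_tn$ the Cauchy problem reads
\begin{equation}\label{Z}
 i\p_tu+\Delta u=\Re(V)u,\qquad i\p_tV+\alpha|\na|V=-\alpha|\na||u|^2,\qquad (u,V)(0)=(f,g).
\end{equation}
The conserved energy
\[
 E_Z(u,V)=\int_{\R^4}\tfrac12|\na u|^2+\tfrac14|V|^2+\tfrac12\Re(V)|u|^2\,dx=E_S(u)+\tfrac14\big\|V+|u|^2\big\|_{L^2}^2
\]
is defined on the homogeneous space $\cH=\dot H^1(\R^4)\times L^2(\R^4)$, where $\dot H^1\subset L^4$. Here $E_S(u)=\int\frac12|\na u|^2-\frac14|u|^4\,dx$ is the energy of the focusing, energy-critical nonlinear Schr\"odinger equation (NLS)
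\begin{equation}\label{NLS}
 i\p_t\fy+\Delta\fy=-|\fy|^2\fy,
\end{equation}
which is the subsonic limit $\alpha\to\infty$ of \eqref{Z}, see \cite{SW,OT,MN,JSW}. The mass $\|u\|_{L^2}^2$ is also conserved when it is finite.

The ground state $W(x)=(1+|x|^2/8)^{-1}$ gives the static solutions $W$ of \eqref{NLS} and $(W,-W^2)$ of \eqref{Z}. Both have infinite mass and energy $E_*=\frac14\|W^2\|_{L^2}^2$. Kenig and Merle \cite{KM} in the radial case, and Dodson \cite{D} in general, proved that all $\dot H^1$ solutions of \eqref{NLS} below the ground state are global, with space-time bounds depending only on the energy. For the Zakharov system the corresponding region is the union of the sets
\[
 \cW_E=\{(f,g)\in\cH\mid E_Z(f,g)\le E,\ \|g\|_{L^2}\le\|W^2\|_{L^2}\},\qquad 0<E<E_*.
\]

For data of \emph{finite mass} and fixed $\alpha$, the dynamics in this region is now understood. The small data theory is due to \cite{BGHN,CHN1}, and Guo and Nakanishi \cite{GN} treated large radial data. Candy, Herr and Nakanishi \cite{CHN} proved global well-posedness without symmetry, using a uniform Strichartz estimate for free wave potentials. Candy \cite{C} reduced scattering to the non-existence of solutions which are precompact modulo translations, and Candy and Nakanishi \cite{CN} recently excluded these.

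The mass enters this theory at every stage, and the bounds it produces depend on the mass in an unspecified way. They depend on $\alpha$ for the same reason. Indeed, the rescaling
\begin{equation}\label{scal}
 (u,V)\mapsto\big(\la u(\la^2t,\la x),\la^2V(\la^2t,\la x)\big)
\end{equation}
preserves $\cW_E$, multiplies $\alpha$ by $\la$, and divides the mass by $\la^2$. The lack of a theory in $\cH$ is pointed out in \cite{C}, and it is asked in \cite{CN} whether finite mass can be dropped from their rigidity theorem, as it can for NLS.

The aim of this paper is to remove both dependencies. Our main result is the following.

\begin{theorem}[Uniform bounds below the ground state]\label{thm:main}
Let $0<E<E_*$. There is $C(E)<\infty$ such that the following holds for all $\alpha>0$ and $(f,g)\in\cW_E$. The system \eqref{Z} has a unique global solution $(u,V)\in C(\R;\cH)$ with $u\in L^2_{t,loc}B^{3/4}_{4,2}$. It conserves the energy and depends continuously on the data. If $\fy$ solves \eqref{NLS} with $\fy(0)=f$, then
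\begin{equation}\label{main}
 \|\fy\|_{L^4(\R;L^8)}+\alpha^{1/200}\|u-\fy\|_{L^{400}(\R;L^4)}\le C(E).
\end{equation}
Moreover, $\|u(t)\|_{L^4}\to0$ as $t\to\pm\infty$.
\end{theorem}

The bound on $\fy$ is Dodson's theorem. Thus \eqref{main} is a scale-invariant space-time bound for $u$. It also gives a rate for the subsonic limit which is global in time and uniform on $\cW_E$, with no additional regularity and no compatibility between $f$ and $g$. The exponent $400$ has not been optimised, but once it is fixed, \eqref{scal} dictates the power of $\alpha$. The ground state shows that the decay statement cannot be extended to $E=E_*$.

Our second result replaces the free wave in the $L^2$ Strichartz estimate of \cite{CHN} by the actual wave component.

\begin{theorem}[Strichartz estimate with the nonlinear wave]\label{thm:stz}
Let $(u,V)$ be as in Theorem \ref{thm:main}. Then all $\psi\in C(\R;L^2)\cap L^2_{t,loc}L^4_x$ satisfy
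\[
 \|\psi\|_{L^\infty_tL^2_x\cap L^2_tL^4_x}\le C(E)\big(\|\psi(0)\|_{L^2}+\|(i\p_t+\Delta-\Re V)\psi\|_{L^2_tL^{4/3}_x}\big)
\]
on $\R^{1+4}$. In particular, if $f\in L^2$, then $\|u\|_{L^2_tL^4_x}\le C(E)\|f\|_{L^2}$.
\end{theorem}

Both theorems rest on the next one, which answers the question from \cite{CN}. We call a global solution a \emph{critical element} if $u\not\equiv0$ and, for every sequence $t_k\in\R$, there are $x_k\in\R^4$ such that $(u,V)(t_k,\cdot+x_k)$ has a subsequence converging in $\cH$.

\begin{theorem}[Rigidity without finite mass]\label{thm:rig}
For $E<E_*$, no solution with data in $\cW_E$ is a critical element.
\end{theorem}

We use the main theorems of \cite{D}, \cite{CHN} and \cite{CN}, and do not reprove them. For data of infinite mass we prove space-time bounds and decay, but we do not claim that the solution converges in the norm of $\cH$ to a free one.

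The main difficulty is the resonance at the frequency $|\xi|=\alpha$, familiar from \cite{MN}. There the two dispersion relations cross, so that $u$ and $V$ are resonantly coupled through arbitrarily low frequencies of $u$. The known estimates put these low frequencies in $L^2_tL^4_x$, which requires the mass. Without it we have no perturbation theory on long time intervals, and hence no nonlinear profile decomposition.

We therefore use only a priori estimates and weak limits. First, we show that any potential which is bounded in $L^\infty_tL^2_x$ and small in a weak Besov norm is perturbative in the endpoint Strichartz estimate, and in its variants with large time exponent. The potential need not solve any equation, so the energy supplies all we need to know about its size. Second, we show that in these weaker norms the resonant interaction gains a power of the thickness of the resonant shell, which compensates for the missing mass. It remains to bound how often $u$ concentrates. Each concentration which is not already present in $e^{it\Delta}f$ leads, in a weak limit, to a solution without incoming radiation. One such solution of least energy yields a critical element. To exclude it, we use an interaction Morawetz identity in which a large local mass dominates the term caused by the failure of Galilei invariance. This forces the mass to be finite, and then \cite{CN} applies.

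Several ideas are borrowed. The normal form is a physical space version of that in \cite{GN0}. The decay estimates for critical elements follow Killip--Visan \cite{KV} and Dodson \cite{D}. The interaction Morawetz argument is modelled on \cite{D,DM}, with the virial identity and variational estimate of \cite{M,GN}. For the role of solutions without radiation, compare \cite{T}.

\subsection{Organisation of the paper}
Section \ref{sec:pre} fixes notation and recalls facts about the energy and NLS. Section \ref{sec:gwp} extends the global well-posedness of \cite{CHN} to $\cH$. The refined Strichartz estimate is proved in Section \ref{sec:lin}. Section \ref{sec:nr} contains the normal form and resonant estimates, and the comparison with NLS. In Section \ref{sec:rig} we prove Theorem \ref{thm:rig}. Finally, in Section \ref{sec:proof} we exclude solutions without incoming radiation and deduce Theorems \ref{thm:main} and \ref{thm:stz}.

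\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
We fix $E<E_*$, and implicit constants may depend on $E$. By \eqref{scal} we take $\alpha=1$ unless stated otherwise. By the symmetry $(u,V)(t)\mapsto(\bar u,\bar V)(-t)$, it suffices to prove the estimates for positive times. We write $n=\Re V$, $\rho=|u|^2$, $\|\cdot\|_p=\|\cdot\|_{L^p(\R^4)}$, $L^qL^p=L^q_tL^p_x$, and $\lr{\cdot,\cdot}$ for the $L^2_x$ pairing.

For $\la\in2^{\mathbb Z}$, let $f_\la$ and $f_{\le\la}$ be the Littlewood--Paley projections to $\la/2\le|\xi|\le2\la$ and $|\xi|\le2\la$, and let $f_{>\la}=f-f_{\le\la}$. We set
\[
 \|g\|_\cB=\sup_\la\la^{-2}\|g_\la\|_\infty\ls\|g\|_2 .
\]
By the refined Sobolev inequality \cite{GMO} and Bernstein's inequality,
\begin{equation}\label{sob}
 \|f\|_4^2\ls\|\na f\|_2\sup_\mu\mu^{-1}\|f_\mu\|_\infty,\qquad \mu^{-1}\|f_\mu\|_\infty\ls\|f_\mu\|_{L^{4,\infty}}\ls\|f\|_{L^{4,\infty}}.
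\end{equation}
We measure the concentration of $u$, away from very high frequencies, by
\[
 \|f\|_*=\sup_\mu\frac{\|f_\mu\|_4}{1+\mu},\qquad
 \fm_\e(u;J)=\sum_{\mu\le1/\e}\mu^2\,\big|\{t\in J:\|u_\mu(t)\|_4>\e\}\big|\quad(0<\e\le1).
\]
Note that $\fm_\e(u;J)=0$ if $\|u(t)\|_*\le\e^2/2$ on $J$.

\subsection{The energy}
The sharp Sobolev inequality $\|f\|_4^2\le\|\na f\|_2^2/\|W^2\|_2$ gives
\begin{equation}\label{coer}
 E_Z(f,g)\ge\tfrac12\big(1-\|g\|_2/\|W^2\|_2\big)\|\na f\|_2^2+\tfrac14\|g\|_2^2 .
\end{equation}
On $\cW_E$ we have $\|g\|_2^2\le4E$, $E_S(f)\le E$ and $\|\na f\|_2<\|\na W\|_2=\|W^2\|_2$, see \cite[Lemma 7.2]{CHN}.

\begin{lemma}\label{lem:lsc}
If $(f_k,g_k)\in\cW_E$ converge weakly to $(f,g)$, then $(f,g)\in\cW_E$, and for some $c=c(E)>0$
\[
 E_Z(f_k,g_k)\ge E_Z(f,g)+c\|(f_k-f,g_k-g)\|_\cH^2+o(1).
\]
\end{lemma}
\begin{proof}
By local compactness, $|f_k-f|^2\wto0$ and $\bar f(f_k-f)\to0$ in $L^2$. Hence $E_Z(f_k,g_k)=E_Z(f,g)+E_Z(f_k-f,g_k-g)+o(1)$. Since $\|g_k-g\|_2^2\le4E+o(1)$, the claim follows from \eqref{coer}.
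\end{proof}

\subsection{The limit equation}
Dodson's theorem \cite{D} states the following. If $E_S(f)\le E$ and $\|\na f\|_2<\|\na W\|_2$, then \eqref{NLS} has a global solution $\fy\in C(\R;\dot H^1)$ with $\fy(0)=f$. It scatters in $\dot H^1$ in both time directions, and
\begin{equation}\label{dod}
 \|\na\fy\|_{L^\infty L^2\cap L^2L^4}+\|\fy\|_{L^4L^8}\ls1 .
\end{equation}
We call these solutions \emph{strong}. They depend continuously on $f$, and by H\"older's inequality
\begin{equation}\label{cubic}
 \|\na(|\fy|^2\fy)\|_{L^1L^2}\ls\|\fy\|_{L^4L^8}^2\|\na\fy\|_{L^2L^4}.
\end{equation}

\begin{lemma}\label{lem:weakNLS}
Let $U:\R\to\dot H^1$ be a weakly continuous distributional solution of \eqref{NLS} with $E_S(U(t))\le E$ and $\|\na U(t)\|_2<\|\na W\|_2$ for all $t$. Then $U$ is a strong solution.
\end{lemma}
\begin{proof}
Suppose first that $U$ is norm continuous at $t_0$, and let $\fy$ be the strong solution with $\fy(t_0)=U(t_0)$. Then $\psi=U-\fy$ satisfies $|(i\p_t+\Delta)\psi|\ls|\psi|^3+|\fy|^2|\psi|$. On bounded intervals containing $t_0$, the Strichartz estimate gives
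\[
 \|\psi\|_{L^2L^4}\ls\big(\|\psi\|_{L^\infty L^4}^2+\|\fy\|_{L^4L^8}^2\big)\|\psi\|_{L^2L^4}<\infty .
\]
Hence $U=\fy$ near $t_0$.

Let $O$ be the open set of times near which $U$ agrees with a strong solution. On the closure of each component of $O$, $U$ is a single strong solution. Suppose that $K=\R\setminus O$ is not empty. As $\|\na U(t)\|_2$ is lower semicontinuous, Baire's theorem gives $t_0\in K$ at which $U|_K$ is norm continuous. Let $t_k\to t_0$ with $t_k\in O$, and let $s_k\in K$ be the endpoint of the component of $t_k$ which lies between $t_k$ and $t_0$. Then $U(s_k)\to U(t_0)$, and so $U(t_k)\to U(t_0)$ by continuity of the strong flow. Thus $U$ is norm continuous at $t_0$, and $t_0\in O$, a contradiction.
\end{proof}

\section{Global well-posedness}\label{sec:gwp}

By a solution we mean a weakly continuous $\cH$-valued distributional solution of \eqref{Z} with $u\in L^2_{t,loc}B^{3/4}_{4,2}$.

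\begin{proposition}\label{prop:gwp}
For $(f,g)\in\cW_E$ there is a unique global solution. It belongs to $C(\R;\cH)$, conserves the energy, stays in $\cW_E$, and satisfies
\begin{equation}\label{local}
 \sup_{|I|=1}\|u\|_{L^2(I;B^{3/4}_{4,2})}\ls1 .
\end{equation}
If data in $\cW_E$ converge weakly (strongly), then the solutions converge weakly (strongly), locally uniformly in time.
\end{proposition}

We denote the set of these solutions by $\cS_E$. In this section only, $\la,\mu\ge1$ and $u_1$ stands for $u_{\le1}$. We use the following norms from \cite{CHN}, and their restrictions to intervals:
\begin{align*}
 \|w\|_S^2&=\sum_\la\big(\la^{3/4}\|w_\la\|_{L^\infty L^2\cap L^2L^4}+\la^{-1/4}\|(i\p_t+\Delta)w_\la\|_{L^2L^2}\big)^2,\\
 \|F\|_N^2&=\sum_\la\big(\la^{3/4}\|C_\la F_\la\|_{L^2L^{4/3}}+\la^{-1/4}\|F_\la\|_{L^2L^2}\big)^2,\\
 \|V\|_{\mathbb W}&=\|V\|_{L^\infty L^2}+\|(i\p_t+|\na|)V\|_{L^2H^{-1}} .
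\end{align*}
Here $C_\la$ is a smooth cut-off to $|\tau+|\xi|^2|\le2^{-15}\la^2$. Let $V^0=e^{it|\na|}g$ with $\|g\|_2^2\le4E$. By \cite[Theorems 3.1, 6.1 and 6.4]{CHN}, the Cauchy problem for $(i\p_t+\Delta-\Re V^0)w=F$ is uniquely solvable, and
\begin{gather}
 \|\Re(V)w\|_N\ls\|V\|_{\mathbb W}\|w\|_S,\qquad \|w\|_S\ls\|w(0)\|_{H^{3/4}}+\|F\|_N,\label{chn1}\\
 \|w\|_{L^\infty L^2\cap L^2L^4}\ls\|w(0)\|_2+\|F\|_{L^2L^{4/3}}.\label{chn0}
\end{gather}
The first estimate in \eqref{chn1} holds for arbitrary $V$ and $w$. Put $\cJ[\rho]=i\int_0^te^{i(t-s)|\na|}|\na|\rho(s)\,ds$.

\begin{lemma}\label{lem:low}
Let $0\in I$ and $|I|\le1$. Let $z=e^{it\Delta}f_{\le1}$ and $u=z+w$, and define $u'$ from $f',w'$ in the same way. Then
\begin{align*}
 \|\Re(V)z\|_{N(I)}&\ls\|V\|_{\mathbb W(I)}\|f\|_{\dot H^1},\\
 \|\cJ[u\bar u']\|_{\mathbb W(I)}&\ls|I|^{1/8}(\|f\|_{\dot H^1}+\|w\|_{S(I)})(\|f'\|_{\dot H^1}+\|w'\|_{S(I)}).
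\end{align*}
\end{lemma}
\begin{proof}
Normalise the norms on the right. Extend $V$ to $\R$, and let $F=\chi(t)\Re(V)z$, where $\chi\in C_c^\infty$ equals $1$ on $[-1,1]$. Since $z$ and $\p_tz$ are bounded in $L^4\cap L^\infty$, $F$ is bounded in $L^2(L^{4/3}\cap L^2)$, and $\|\p_tF_\la\|_{L^2L^{4/3}}\ls\la$. For $\la\gg1$ the function $C_\la F_\la$ has temporal frequency $\approx\la^2$, so $\|C_\la F_\la\|_{L^2L^{4/3}}\ls\la^{-1}$. The first estimate follows.

On $I$, both $u$ and $u'$ satisfy
\[
 \|u_\mu\|_{L^2L^4}\ls\mu^{-3/4},\qquad\|u_\mu\|_{L^\infty L^4\cap L^2L^\infty}\ls\mu^{1/4},\qquad\|\p_tu_\mu\|_{L^2L^4}\ls\mu^{5/4}.
\]
Let $\mu\le\la$ and $h=u_\la\bar u'_\mu$; the conjugate product is treated identically. H\"older's inequality gives $\|h\|_{L^2L^2}\ls\min(\la^{-1/2},|I|^{1/2}\la^{1/2})$ and $\|\cJ h\|_{L^\infty L^2}\ls|I|\la^{3/2}$. For $\la\ge8$ write $u_\la=\Delta^{-1}((i\p_t+\Delta)w_\la-i\p_tu_\la)$, and integrate the second term by parts in time. The first term, the boundary term, and the terms in which $\p_t$ falls on the propagator and on $u'_\mu$ give respectively
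\[
 \|\cJ h\|_{L^\infty L^2}\ls\la^{-3/4}\mu^{1/4}+\la^{-3/4}\mu^{1/4}+\la^{-3/4}\mu^{-3/4}+\la^{-7/4}\mu^{5/4}\ls\la^{-1/2}.
\]
Thus $\|\cJ h\|_{\mathbb W(I)}\ls|I|^{1/8}\la^{-1/4}$, which is summable over $\mu\le\la$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gwp}]
With $u=z+w$ and $z=e^{it\Delta}f_{\le1}$, the system becomes
\[
 V=V^0+\cJ[|z+w|^2],\qquad(i\p_t+\Delta-\Re V^0)w=\Re(V)z+\Re(V-V^0)w,\qquad w(0)=f_{>1}.
\]
Fix $E'\in(E,E_*)$. By \eqref{chn1} and Lemma \ref{lem:low}, this is a contraction for $w$ in a ball of $S([-T,T])$, with $T$ uniform on $\cW_{E'}$. The fixed point is a Lipschitz function of the data.

If $f\in H^1$, the fixed point has $u\in CH^{3/4}\cap L^2W^{1/2,4}$. By the uniqueness in \cite[Theorem 1.2]{CHN}, it is the $H^1\times L^2$ solution of \cite[Theorem 1.1]{CHN}, which conserves the energy and stays in $\cW_{E'}$. For general $(f,g)\in\cW_E$, approximation and Lemma \ref{lem:lsc} show that the fixed point is a solution with values in $\cW_E$, and that $E_Z(u(t),V(t))\le E_Z(f,g)$.

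Conversely, any solution on a compact interval $I$ has $|\na|\rho\in L^\infty H^{-1}$ and $nu\in L^2L^{16/9}\subset L^2H^{-1/4}$, because $B^{3/4}_{4,2}\subset L^{16}$. Hence $V\in\mathbb W(I)$ and $w\in S(I)$, and the same estimates give uniqueness. Solving backwards from time $t$ now gives conservation of energy. Iteration gives the global solution and \eqref{local}, and Lemma \ref{lem:lsc} gives norm continuity in time.

Finally, let the data converge weakly. The time derivatives of the solutions are bounded in $\dot H^{-1}\times H^{-1}$. So a subsequence converges weakly, locally uniformly in $t$, and its first component converges in $C_tL^p_{loc}$ for $p<4$. The limit solves \eqref{Z} and obeys \eqref{local}, so it is the solution with the limiting data. Strong convergence follows from this, conservation of energy and Lemma \ref{lem:lsc}.
\end{proof}

\section{Strichartz estimates with dispersed potentials}\label{sec:lin}

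Let $\cI F=-i\int_{-\infty}^te^{i(t-s)\Delta}F(s)\,ds$, and for $2\le q<\infty$ define the mixed Lorentz spaces
\[
 X_q=L^q_tL^{4,q}_x,\qquad Y_q=L^q_tL^{4/3,q}_x .
\]
Then $\|a\psi\|_{Y_q}\ls\|a\|_{L^\infty L^2}\|\psi\|_{X_q}$ and $L^qL^{4/3}\subset Y_q$, while $L^qL^4\subset X_q$ for $q\ge4$. We need the case $r=7/4$ of the inhomogeneous bilinear restriction estimate \cite[Theorem 4.2]{CHN}:
\begin{equation}\label{bil}
 \|(u\bar w)_\mu\|_{L^1L^{7/4}}\ls\mu^{-2/7}\prod_{h\in\{u,w\}}\big(\|h\|_{L^\infty L^2}+\|(i\p_t+\Delta)h\|_{L^2L^{4/3}}\big).
\end{equation}
Part (i) of the next theorem is a variant of known estimates \cite{KT,F,Vi}. The point of (ii), in comparison with \cite[Corollary 5.2]{CHN}, is that $a$ is arbitrary.

\begin{theorem}\label{thm:lin}
Let $2\le q<\infty$.
\begin{enumerate}
\item[(i)] $\cI:Y_q\to X_q$ is bounded.
\item[(ii)] Given $B,\eta>0$, there is $\delta>0$ with the following property. Let $a,b,b'$ have $L^\infty L^2$ norm at most $B$, and set $\cV\psi=(a+b)\psi+b'\bar\psi$. If $\|a\|_{L^\infty\cB}+\|b\|_{L^2L^4}+\|b'\|_{L^2L^4}\le\delta$, then $\|\cI\cV\cI\|_{Y_q\to X_q}\le\eta$.
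\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $\cI_j$ be the part of $\cI$ where $2^j\le t-s<2^{j+1}$. We claim that for $(p,r)$ near $(4,4)$
\[
 \|\cI_jF\|_{L^qL^p}\ls2^{-j(1-2/p-2/r)}\|F\|_{L^qL^{r'}} .
\]
For $q=2$ this is \cite[Lemma 4.1]{KT}. For $q=\infty$ and $p=r=4$ it follows from the dispersive estimate, and interpolation gives the claim.

Decompose $F=\sum_{k\in\mathbb Z}F^k$ according to the decreasing rearrangement of $F(t)$, as in \cite[Lemma 5.1]{KT}. Then $F^k(t)$ is supported on a set of measure $\ls2^k$, and
\[
 \|F^k\|_{L^qL^{r'}}\ls2^{k(1/4-1/r)}c_k\quad\text{for all }r,\qquad\|c_k\|_{\ell^q}\ls\|F\|_{Y_q}.
\]
Hence $\|\cI_jF^k\|_{L^qL^p}\ls2^{k(1/p-1/4)}2^{(k-2j)(1/2-1/p-1/r)}c_k$. Choosing $r$ according to the sign of $k-2j$ and summing in $j$, we get
\begin{equation}\label{atom}
 \|\cI F^k\|_{L^qL^p}\ls2^{k(1/p-1/4)}c_k\qquad\text{for $p$ near }4 .
\end{equation}
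By the $J$-method of real interpolation, $\cI F$ is bounded in $(L^qL^{p_0},L^qL^{p_1})_{1/2,q}=X_q$, where $p_0<4<p_1$ are near $4$ and $1/p_0+1/p_1=1/2$.

(ii) By (i) and complex interpolation between the exponents $2$ and $2q$, it suffices to take $q=2$. By duality we have to bound $\iint\cV(\cI F)\overline{\cI^*G}$ for $F,G$ in the unit ball of $Y_2$. By (i) and $TT^*$, both $\cI$ and $\cI^*$ map $Y_2$ to $L^\infty L^2\cap L^2L^4$. So $b$ and $b'$ contribute $O(\delta)$.

For $a$, decompose $F$ and $G$ as above, with coefficients $c_k,d_l\in\ell^2$, and let $h=\cI F^k\,\overline{\cI^*G^l}$. Below, $\gamma>0$ is a small absolute constant. By \eqref{atom} and H\"older's inequality,
\[
 \|h\|_{L^1L^2}\ls2^{-\gamma|k-l|}c_kd_l .
\]
Thus the pairs with $|k-l|>L$ contribute $O(B2^{-\gamma L})$.

Let $|k-l|\le L$ and $\mu_k=2^{-k/4}$. From \eqref{atom} and \eqref{bil},
\[
 \|h\|_{L^1L^r}\ls_L\mu_k^{2-4/r}c_kd_l\quad\text{for $r$ near }2,\qquad\|h_\mu\|_{L^1L^{7/4}}\ls\mu^{-2/7}c_kd_l .
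\]
For $\mu\le\mu_k$ we use the first bound with $r<2$ and Bernstein's inequality. For $\mu\ge\mu_k$ we interpolate the second bound with the first for $r>2$. This gives
\[
 \|h_\mu\|_{L^1L^2}\ls_L\min(\mu/\mu_k,\mu_k/\mu)^\gamma c_kd_l .
\]
On the other hand, $\|a_\mu\|_{7/3}\ls B^{6/7}(\mu^2\delta)^{1/7}$, so that $|\iint ah_\mu|\ls B^{6/7}\delta^{1/7}c_kd_l$. We use this last bound when $\Lambda^{-1}\le\mu/\mu_k\le\Lambda$, and the previous one otherwise. The total contribution of $a$ is at most
\[
 CB2^{-\gamma L}+C_L\big(B\Lambda^{-\gamma}+B^{6/7}\delta^{1/7}\log\Lambda\big).
\]
It remains to choose $L$, then $\Lambda$, and then $\delta$.
\end{proof}

\begin{proposition}\label{prop:lin}
Given $q$ and $B$, there is $\delta_0>0$ with the following property. Let $\cV$ be as above on an interval $J$, with $a,b,b'$ bounded by $B$ in $L^\infty L^2$, $\|a\|_{L^\infty\cB}\le\delta_0$ and $\|b\|_{L^2L^4}+\|b'\|_{L^2L^4}\le A$. If $\psi\in X_q(J)$ and $\psi=h+\cI[\ind_J\cV\psi]$ on $J$, then $\|\psi\|_{X_q(J)}\le C(q,A,B)\|h\|_{X_q(J)}$.
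\end{proposition}
\begin{proof}
Split $J$ into $O_{q,A,B}(1)$ consecutive intervals $J_i$ on which $b$ and $b'$ are small in $L^2L^4$, and let $\cV_i=\ind_{J_i}\cV$. On $J_i$ we have $\psi=h_i+\cI\cV_i\psi$ with $h_i=h+\sum_{j<i}\cI\cV_j\psi$. Therefore
\[
 \psi=h_i+\cI\cV_ih_i+(\cI\cV_i\cI)\cV_i\psi .
\]
The last term is absorbed by Theorem \ref{thm:lin}(ii), and we conclude by induction on $i$.
\end{proof}

\section{Normal form and resonant estimates}\label{sec:nr}

\subsection{The distant past}
For the moment let $\alpha$ be arbitrary. If $m$ is a real radial multiplier vanishing near $|\xi|=\alpha$, put
\[
 \Xi=\tfrac12m(D)\big[(\alpha|\na|+\Delta)^{-1}\bar V-(\alpha|\na|-\Delta)^{-1}V\big].
\]
The wave equation gives $(i\p_t+\Delta)\Xi=m(D)n+\alpha^2m(D)(\alpha^2+\Delta)^{-1}\rho$. Hence, for any $z$,
\begin{equation}\label{nf}
 z\,m(D)n=(i\p_t+\Delta)(\Xi z)-2\na\Xi\cdot\na z-\Xi(i\p_t+\Delta)z-\alpha^2z\,m(D)(\alpha^2+\Delta)^{-1}\rho .
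\end{equation}
We often use that the energy bounds $nu$ and $\na\rho$ in $L^{4/3}$.

\begin{lemma}\label{lem:past}
Let $(u,V)$ be a solution with speed $\alpha$ and data in $\cW_E$. Let $\hat w\in C_c^\infty(\R^4\setminus\{0\})$ be supported in $||\xi|-\alpha|\ge\sigma>0$. Then for $t_1\le t_2\le-1$
\[
 \big|\lr{e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1),w}\big|\ls_{w,\sigma}|t_2|^{-1},
\]
uniformly in $\alpha$.
\end{lemma}
\begin{proof}
We must bound $\int_{t_1}^{t_2}\lr{nu,e^{it\Delta}w}\,dt$. Since $\|e^{it\Delta}w\|_\infty\ls t^{-2}$, any part of $nu$ which is bounded in $L^1$ is acceptable. Let $m=1$ near the support of $\hat w$, with compact support away from $0$ and $|\xi|=\alpha$. Let $z=u_{\le c}$ with $c$ small. Then $n(u-z)$ is bounded in $L^1$, and $nz$ may be replaced by $z\,m(D)n$.

The last three terms in \eqref{nf} are bounded in $L^1$. Indeed, $\Xi$ is bounded in $H^1$, and $(i\p_t+\Delta)z$ and $\alpha^2m(D)(\alpha^2+\Delta)^{-1}\rho$ are bounded in $L^{4/3}$. The first term integrates to boundary terms of size $\|\Xi\|_2\|z\|_4\|e^{it\Delta}w\|_4\ls|t|^{-1}$.
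\end{proof}

From now on $\alpha=1$ again. The next lemma shows that the nonlinear part of the wave concentrates only shortly after $u$ does.

\begin{lemma}\label{lem:wave}
For $\eta>0$ there is $\e>0$ with the following property. Let $(u,V)\in\cS_E$ and $V^1=V-e^{it|\na|}V(0)$. Suppose that $t\ge0$ and $\|V^1_\la(t)\|_\infty>\eta\la^2$. Then $\la\le1/\e$, and the set of $s\in[0,t]$ such that
\[
 t-s\le\frac1{\e\la},\qquad\|u_\mu(s)\|_4>\e\quad\text{for some }\ \frac\la8\le\mu\le\frac{\min(\la,1)}\e
\]
has measure at least $\e/\la$.
\end{lemma}
\begin{proof}
The frequencies in a shell $||\xi|-1|\ls\nu$ contribute $O(\nu^{1/2})$ to $\la^{-2}\|V^1_\la\|_\infty$. We fix $\nu\ll\eta^2$ and remove them by a smooth cut-off. At any point, the rest of $\la^{-2}V_\la^1(t)$ equals $\int_0^t\!\int\rho H\,dx\,ds$. Here $H$ is a free half-wave of frequency $\approx\la$, off the shell, with
\[
 \|H(s)\|_2\ls\la,\qquad\|H(s)\|_\infty\ls_\nu\la^3\omega(s),\qquad\omega(s)=(1+\la|t-s|)^{-3/2}.
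\]

Consider first $s\le t-D/\la$. With $z=u_{\le\la/32}$ we have $\int|z|^2H\,dx=0$, and so
\[
 \int\rho H\,dx=\int\big(|u-z|^2+z\bar u+\bar zu\big)H\,dx .
\]
The first term is $O_\nu(\la\omega)$. The third is the conjugate of the second with $\bar H$ in place of $H$, and the following argument applies to both. Dividing $H$ by the symbol $\mp|\xi|-|\xi|^2$, we find $\tilde H$ with $(i\p_s+\Delta)\tilde H=H$ and
\[
 \|\tilde H\|_\infty+\la^{-1}\|\na\tilde H\|_\infty\ls_\nu\la\omega,\qquad\|\tilde H\|_4\ls_\nu\la\omega^{1/2}.
\]
The Schr\"odinger equation gives
\[
 \int z\bar uH\,dx=i\frac d{ds}\int\bar uz\tilde H\,dx+\int\bar u\big(nz\tilde H-2\na z\cdot\na\tilde H-(nu)_{\le\la/32}\tilde H\big)dx .
\]
Except in the term $\bar unz\tilde H$, only frequencies $\approx\la$ of $\bar u$ contribute, and these are $O(\la^{-1})$ in $L^2$. Also $\|(nu)_{\le\la/32}\|_2\ls\la$. So the first integral on the right is $O_\nu(\omega^{1/2})$ and the second is $O_\nu(\la\omega)$. Thus the times $s\le t-D/\la$ contribute $O_\nu(D^{-1/2})$, and we fix $D$ so that this is $\ll\eta$.

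Let $I=[0,t]\cap[t-D/\la,t]$. We write $\rho=\sum_\mu(u_\mu\bar u_{\le\mu}+\bar u_\mu u_{\le\mu/2})$. The $\mu$-th term is $O(\|u_\mu\|_4)$ in $L^2$ and $O(\mu^{-1})$ in $L^{4/3}$. By Bernstein's inequality we are left with
\[
 \eta\ls\la\int_I\|\rho_\la\|_2\,ds\ls\la\int_I\sum_{\mu\ge\la/8}\min\big(\la/\mu,\|u_\mu\|_4\big)\,ds .
\]
For large $\la$, the right side is $O(D^{1/2}\la^{-1/4})$ by \eqref{local}. Hence $\la\ls_\eta1$. The terms with $\mu>L\la$ contribute $O(D/L)$, and we fix $L\gg D/\eta$. The remaining terms with $\|u_\mu(s)\|_4\le\e$ contribute $O(\e D\log L)$. For small $\e$, the other terms must therefore be present on a set of measure $\gtrsim\eta/\la$.
\end{proof}

Let $J=[0,T]$, let $K_\la=\{t\in J:\|V^1_\la(t)\|_\infty>\eta\la^2\}$, and put $b^1=\sum_\la\ind_{K_\la}V^1_\la$. Then $\|b^1(t)\|_4^2\ls\sum_\la\la^2\ind_{K_\la}(t)$. Lemma \ref{lem:wave} and Fubini's theorem give $\sum_\la\la^2|K_\la|\ls_\eta\fm_\e(u;J)$. Hence, on $J$,
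\begin{equation}\label{V1}
 V^1=a^1+b^1,\qquad\|a^1\|_{L^\infty\cB}\ls\eta,\qquad\|b^1\|_{L^2L^4}^2\ls_\eta\fm_\e(u;J),
\end{equation}
and $a^1,b^1$ are bounded in $L^\infty L^2$ independently of $\eta$.

\subsection{The resonant interaction}
From now on $q=200$. The following estimate takes the place of the mass.

\begin{lemma}\label{lem:res}
There is $\gamma>0$ such that for all $(u,V)\in\cS_E$, $h\in\dot H^1$, $t_0\in\R$ and $\mu\in2^{\mathbb Z}$
\[
 \big\|\cI[\ind_{t>t_0}(n+\rho)e^{it\Delta}h_\mu]\big\|_{X_q}\ls\min(\mu,1/\mu)^\gamma\|h\|_{\dot H^1}.
\]
\end{lemma}
\begin{proof}
Let $\|h\|_{\dot H^1}=1$ and $z=e^{it\Delta}h_\mu$. Then
\[
 \|z\|_{L^qL^4}\ls\mu^{-2/q},\qquad\|z\|_{L^qL^\infty}+\|\na z\|_{L^qL^4}\ls\mu^{1-2/q}.
\]
The first bound and Theorem \ref{thm:lin}(i) settle the case $\mu\gtrsim1$. So let $\mu\ll1$ and $\nu=\mu^{1/8}$. Let $m$ be a smooth cut-off which vanishes for $||\xi|-1|\le\nu$ and equals $1$ for $||\xi|-1|\ge2\nu$.

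\textbf{The non-resonant part.} By \eqref{nf},
\[
 z\,m(D)(n+\rho)=(i\p_t+\Delta)(\Xi z)-2\na\Xi\cdot\na z+z\,m(D)(1+\Delta)^{-1}\Delta\rho .
\]
We have $\|\Xi\|_{\dot H^1}\ls\nu^{-1}$, and $\|m(D)(1+\Delta)^{-1}\Delta\rho\|_{4/3}\ls\nu^{-4}\|\na\rho\|_{4/3}$ by Mikhlin's theorem. So the last two terms are $O(\nu^{-4}\mu^{1-2/q})$ in $Y_q$. The first term contributes $\Xi z-e^{i(t-t_0)\Delta}(\Xi z)(t_0)$. This is $O(\nu^{-1}\mu^{1-2/q})$ in $L^qL^4$, where for the free solution we use $\|\Xi z\|_2\ls\nu^{-1}$ and $\|\na(\Xi z)\|_2\ls\nu^{-1}\mu$. The total is $O(\mu^{1/2-2/q})$.

\textbf{The resonant part.} Let $\sigma=(1-m(D))(n+\rho)$ and $R=\cI[\ind_{t>t_0}\sigma z]$. The endpoint Strichartz estimate gives $\|R\|_{L^2L^4}\ls\mu^{-1}$. We claim that
\begin{equation}\label{R}
 \|R\|_{L^\infty L^4}\ls\nu^{1/12}=\mu^{1/96}.
\end{equation}
The lemma then follows by interpolation, since $\frac1{96}(1-\frac2q)>\frac2q$.

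Fix $t$ and $G$ with $\|G\|_{4/3}=1$. We have to bound the integral of $\lr{\sigma z,e^{i(s-t)\Delta}G}$ over $t_0<s<t$. The function $\sigma z$ has Fourier support in a shell $||\xi|-1|\ls\nu$. Let $\Pi$ be the orthogonal projection to this shell. The bilinear Strichartz estimate \cite{B} gives $\|z\,e^{i(s-t)\Delta}\Pi G'\|_{L^2L^2}\ls\mu^{3/2}\|h_\mu\|_2\|\Pi G'\|_2$ for any $G'$. Therefore
\begin{equation}\label{R2}
 \int_{|s-t|\le S}\big|\lr{\sigma z,e^{i(s-t)\Delta}G'}\big|\,ds\ls(S\mu)^{1/2}\|\Pi G'\|_2 .
\end{equation}
By Hausdorff--Young, $\|\Pi G\|_2\ls\nu^{1/4}$. So the range $|s-t|\le S_0:=\mu^{-1}\nu^{-1/3}$ contributes $O(\nu^{1/12})$.

For $|s-t|\approx S\ge S_0$, split $G=G'+G''$ at the height $(S\mu)^{-9/4}$. Then $\|G'\|_2\le(S\mu)^{-3/4}$ and $\|G''\|_1\le(S\mu)^{3/4}$. We use \eqref{R2} for $G'$. For $G''$ we use the dispersive estimate and $\|\sigma z\|_1\ls\mu^{-1}$, which give $(S\mu)^{-1}\|G''\|_1$. Both contributions are $O((S\mu)^{-1/4})$, and summing over dyadic $S\ge S_0$ proves \eqref{R}.
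\end{proof}

\subsection{Comparison with NLS}

\begin{proposition}\label{prop:comp}
There is $\e_0=\e_0(E)\in(0,1)$ such that the following hold.
\begin{enumerate}
\item[(i)] Let $(u,V)\in\cS_E$, $J=[0,T]$ and $\fm_{\e_0}(u;J)\le A$. If $\fy$ solves \eqref{NLS} with $\fy(0)=u(0)$, then $\|u-\fy\|_{L^{2q}(J;L^4)}\ls_A1$.
\item[(ii)] Let $(u_k,V_k)\in\cS_E$ and $J_k=[0,T_k]$ satisfy $\fm_{\e_0}(u_k;J_k)=0$ and $\sup_{t\in J_k}\|e^{it\Delta}u_k(0)\|_*\to0$. Then $u_k=\fy_k+\psi_k$ with $\|\fy_k\|_{L^\infty(J_k;L^4)}+\|\psi_k\|_{L^{2q}(J_k;L^4)}\to0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\fy$ be any solution of \eqref{NLS} on $J$ which obeys \eqref{dod}, and let $\psi=u-\fy$. Then $\psi\in X_q(J)$, and $\|\psi\|_{L^{2q}L^4}^2\ls\|\psi\|_{X_q}$ by \eqref{sob}. The equation for $\psi$ is
\[
 (i\p_t+\Delta)\psi=(n-\bar u\fy)\psi-\fy^2\bar\psi+(n+\rho)\fy .
\]
We decompose the potentials, using a small parameter $\eta$. First, $\fy^2$ is bounded in $L^2L^4$. Next, split $\fy(t)$ at the height $\|\fy(t)\|_8^2/\eta$. The large part is at most $\eta$ in $L^\infty L^4$, and the small part is $O(\eta^{-1})$ in $L^2L^\infty$. So $\bar u\fy$ is the sum of an $O(\eta)$ term in $L^\infty L^2$ and an $O(\eta^{-1})$ term in $L^2L^4$. For $V^1$ we use \eqref{V1}.

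For the free wave $V^0=e^{it|\na|}V(0)$, let $K^0_\la=\{t:\|V^0_\la(t)\|_\infty>\eta\la^2\}$. By Bernstein's inequality and orthogonality, the set $\mathcal L$ of those $\la$ with $K^0_\la\ne\emptyset$ has $O(\eta^{-2})$ elements. The wave Strichartz estimate $\|V^0_\la\|_{L^2L^\infty}\ls\la^{3/2}$ gives $|K^0_\la|\ls\eta^{-2}\la^{-1}$. For $\Lambda\ge1$ we write $V^0=a^0+b^0+c^0$, where
\[
 b^0=\sum_{\la\le\Lambda}\ind_{K^0_\la}V^0_\la,\qquad c^0=\sum_{\la>\Lambda}\ind_{K^0_\la}V^0_\la .
\]
Then $\|a^0\|_{L^\infty\cB}\ls\eta$ and $\|b^0\|_{L^2L^4}^2\ls_\eta\Lambda$. Let $\Lambda'=\inf(\mathcal L\cap(\Lambda,\infty))\in(\Lambda,\infty]$. Since $c^0$ vanishes outside a set of times of measure $O_\eta(1/\Lambda')$, the energy bound gives $\|\Re(c^0)\psi\|_{Y_q}\ls_\eta(\Lambda')^{-1/q}$.

All these pieces are bounded in $L^\infty L^2$ independently of $\eta$. So we can fix $\eta=\eta(E)$ such that Proposition \ref{prop:lin} applies, and we let $\e_0$ be the corresponding $\e$ in \eqref{V1}. We obtain
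\begin{equation}\label{psi}
 \|\psi\|_{X_q(J)}\ls_{A,\Lambda}\|e^{it\Delta}\psi(0)\|_{X_q(J)}+\|\cI[\ind_J(n+\rho)\fy]\|_{X_q(J)}+(\Lambda')^{-1/q}.
\end{equation}
Insert Duhamel's formula for $\fy$ in the second term. By Minkowski's inequality, Lemma \ref{lem:res} and \eqref{cubic}, this term is at most a constant times
\begin{equation}\label{src}
 \sum_\mu\min\big(\mu^\gamma,\mu^{-\gamma},\|e^{it\Delta}\fy_\mu(0)\|_{L^q(J;L^4)}\big)+\|\fy\|_{L^4(J;L^8)}^2 .
\end{equation}
Taking $\Lambda=1$ proves (i).

For (ii), let $\fy_k$ solve \eqref{NLS} with $\fy_k(0)=u_k(0)_{\le1}$. By \eqref{sob}, $e^{it\Delta}\fy_k(0)\to0$ in $L^\infty(J_k;L^4)$, and by interpolation with $L^3L^{12}$ also in $L^4(J_k;L^8)$. By the standard small data argument based on \eqref{cubic}, $\fy_k$ obeys \eqref{dod} on $J_k$ and tends to zero in both norms. For each fixed $\mu$, we have $e^{it\Delta}u_k(0)_\mu\to0$ in $L^q(J_k;L^4)$, and this norm is $O(\mu^{-2/q})$. By dominated convergence, \eqref{src} and the first term on the right of \eqref{psi} tend to zero. Finally, the sets $\mathcal L_k$ have bounded cardinality. So every subsequence has a further subsequence along which $\Lambda_k'\to\infty$ for some fixed $\Lambda$. Now (ii) follows from \eqref{psi}.
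\end{proof}

\section{Rigidity}\label{sec:rig}

In this section we prove Theorem \ref{thm:rig}. Suppose that $(u,V)\in\cS_E$ is a critical element. Constants may now depend on it. Precompactness and dispersion give
\begin{equation}\label{nowaste}
 e^{-it\Delta}u(t)\wto0,\qquad e^{-it|\na|}V(t)\wto0\qquad(t\to\pm\infty).
\end{equation}
Moreover,
\begin{equation}\label{inf}
 \inf_t\|u(t)\|_4>0 .
\end{equation}
Otherwise translates of the orbit converge to some $(0,g)$. By Proposition \ref{prop:gwp}, the free wave $e^{it|\na|}g$ is then precompact modulo translations. So $g=0$ and the energy vanishes, which is absurd.

Let $\Theta=-|\na|^{-1}\Im V\in L^\infty\dot H^1$, so that
\[
 \p_tn=-\Delta\Theta,\qquad\p_t\Theta=-n-\rho,\qquad\|V\|_2^2=\|n\|_2^2+\|\na\Theta\|_2^2 .
\]
We write $M_R(t,x)=\int_{|y-x|\le R}\rho(t,y)\,dy$ for the local mass.

\subsection{Spatial decay}

\begin{lemma}\label{lem:decay}
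We have $u,\Theta\in L^\infty L^{14/5}$, and $\sup_{t,x}M_R\ls\log R$ for $R\ge2$.
\end{lemma}
\begin{proof}
Apply \eqref{nf} with $m(D)n=n_{\le1/4}$ and $z=u_{\le2^{-6}}$, and put $U=(u-\Xi z)_{\le2^{-10}}$. The terms $n(u-z)$, $\na\Xi\cdot\na z$ and $\Xi(i\p_t+\Delta)z$ are bounded in $L^1$. Hence
\[
 (i\p_t+\Delta)U=F:=(F_0-z\,k*\rho)_{\le2^{-10}},\qquad F_0\in L^\infty L^1,\qquad u-U\in L^\infty H^1,
\]
where $k$ is a Schwartz function. The orbit of $U$ is precompact modulo translations, so $U$ also satisfies \eqref{nowaste}. Thus $U(t)$ is the Duhamel integral of $F$ from $\pm\infty$. The dispersive and Bernstein inequalities give, for $4<p\le\infty$,
\begin{equation}\label{Umu}
 \|U_\mu\|_{L^\infty L^p}\ls\int_0^\infty\min(\mu^4,s^{-2})^{1-2/p}ds\ \|F_\mu\|_{L^\infty L^{p'}}\ls\mu^{2-4/p}\|F_\mu\|_{L^\infty L^1}.
\end{equation}

\textbf{Step 1: Low frequencies of $u$.} Let $\beta_\mu=\mu^{-1}\|u_\mu\|_{L^\infty L^\infty}\ls1$. Given $\eta>0$, precompactness gives $\la_0\ll1$ with $\|\na u_{\le2\la_0}\|_{L^\infty L^2}\le\eta$. For $\mu\le\la_0$, split $u=u^-+u^+$ with $u^-=u_{\le\mu/32}$. At frequency $\mu$, the cubic term in $F$ contains at least one factor $u^+$. The case of exactly two such factors lies between the other two by H\"older's inequality. Therefore
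\[
 \|F_\mu\|_1\ls1+\|u^+\|_2\|u^-\|_4^2+\|u^+\|_3^3 .
\]
We have $\|u^+\|_2\ls\mu^{-1}$, and $\|u^-\|_4^2\ls\eta\sup_{\la\le\mu}\beta_\la$ by \eqref{sob}. Also $\|u_\la\|_3^3\ls\eta^2\beta_\la/\la$ for $\la\le\la_0$, and $\|u_\la\|_3^3\ls1/\la$ always. So \eqref{Umu} with $p=\infty$ yields
\[
 \beta_\mu\ls\mu+\mu\|F_\mu\|_{L^\infty L^1}\ls C_\eta\mu+\eta\sup_{\la\le\mu}\beta_\la+\eta^2\Big(\sum_{\mu/32\le\la\le\la_0}(\mu\beta_\la/\la)^{1/3}\Big)^3 .
\]
Let $\theta=0.99$ and $\delta>0$. The finite quantity $K=\sup_{\mu\le\la_0}\beta_\mu/(\mu^\theta+\delta)$ then satisfies $K\ls C_\eta+\eta K$. Fixing $\eta$ small and sending $\delta\to0$, we get $\beta_\mu\ls\mu^\theta$, and then $\|F_\mu\|_{L^\infty L^1}\ls\mu^{\theta-1}$.

Now \eqref{Umu} gives $\|U_\mu\|_{9/2}\ls\mu^{1.1}$. Interpolating with $\|U_\mu\|_2\ls\mu^{-1}$, with weights $\frac{18}{35}$ and $\frac{17}{35}$, we find $\|U_\mu\|_{14/5}\ls\mu^{0.08}$. Thus $u\in L^\infty(L^{14/5}\cap L^4)\subset L^\infty L^3$, and so $F\in L^\infty(L^1\cap L^2)$.

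\textbf{Step 2: The local mass.} We may take $(t,x)=(0,0)$. Let $\chi=e^{-|x|^2/R^2}$. Write $U(0)=A_\pm+B_\pm$, where $A_\pm$ is the Duhamel integral over $0<\pm s<R^2$, and $B_\pm$ is that over $\pm s>R^2$. Then $\|B_\pm\|_\infty\ls R^{-2}$, so $\|\chi B_\pm\|_2\ls1$. The Fourier transform of $\chi^2$ is bounded in $L^1$. By Galilei invariance, $e^{is'\Delta}\chi^2e^{-is\Delta}$ therefore maps $L^1$ to $L^\infty$ with norm $O(|s-s'|^{-2})$. Hence
\[
 \big|\lr{\chi(U(0)-B_+),\chi(U(0)-B_-)}\big|=|\lr{\chi^2A_+,A_-}|\ls\int_0^{R^2}\!\!\int_0^{R^2}\frac{ds\,ds'}{(1+s+s')^2}\ls\log R .
\]
This gives $\|\chi U(0)\|_2^2\ls\log R$, and the bound on $M_R$ follows.

\textbf{Step 3: The wave.} The kernel of $e^{is|\na|}|\na|$ at frequency $\mu$ is bounded by a multiple of $\mu^5(1+\mu|s|)^{-3/2}(1+\mu||x|-|s||)^{-10}$. For $\mu\le1$, \eqref{nowaste} and Step 2 give
\[
 \|V_\mu\|_\infty\ls\int_0^\infty\mu^5(1+\mu s)^{-3/2}\log(2+s+1/\mu)\,ds\ls\mu^4\log(2/\mu).
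\]
So $\|\Theta_\mu\|_\infty\ls\mu^3\log(2/\mu)$. Together with $\|\Theta_\mu\|_2\ls\mu^{-1}$, this gives $\|\Theta_\mu\|_{14/5}\ls\mu^{1/7}\log(2/\mu)$, which is summable. Finally, $\Theta_{>1}\in L^\infty H^1$.
\end{proof}

We have $\|M_R\|_{7/5}\ls R^4\|\rho\|_{7/5}$, and hence $\|M_R\|_{7/2}\ls R^{8/5}\log R$. Consequently
\begin{equation}\label{err}
 \sup_tR^{-2}\int M_{4R}\,(\rho+\Theta^2)\,dx\ls R^{-2/5}\log R .
\end{equation}

\subsection{The virial density}
Let
\[
 e=|\na|u||^2+n^2+|\na\Theta|^2+\rho^2,\qquad\kappa=2|\na|u||^2+\tfrac12(n^2+|\na\Theta|^2)+\tfrac52n\rho .
\]
The following estimate is essentially contained in \cite{GN}.

\begin{lemma}\label{lem:var}
We have $\int\kappa\,dx\gtrsim\int e\,dx\gtrsim1$, uniformly in $t$.
\end{lemma}
\begin{proof}
Put $K=\|\na|u|\|_2^2$, $r=\|\rho\|_2$, $\nu=\|V+\rho\|_2$, $w=\|W^2\|_2$ and $\delta^2=4(E_*-E)$. Then $r\le K/w<w$. Since $2K-r^2+\nu^2\le4E=w^2-\delta^2$, we have $\delta^2+\nu^2\le(w-r)^2$. Therefore $K-r^2\ge r(w-r)\ge r\nu$, and $K-r^2\ge K(1-r/w)\ge\delta K/w$. It follows that
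\[
 \int\kappa\,dx=2(K-r^2)+\tfrac12\nu^2+\tfrac32\Re\lr{V+\rho,\rho}\ge\frac{\delta K}{2w}+\frac{\nu^2}2\gtrsim\int e\,dx .
\]
The second inequality of the lemma follows from \eqref{inf}.
\end{proof}

Let $\chi$ be smooth and radial with $\ind_{|x|\le1}\le\chi\le\ind_{|x|\le2}$. Put $\chi_R=\chi(\cdot/R)$ and $M=\chi_R*\rho$. We claim that there are $c,C>0$ such that for every small $\eta>0$, as $R\to\infty$,
\begin{equation}\label{loc}
 \int M\kappa\,dx\ge c\int Me\,dx-\big(C\eta^{1/2}+o(1)\big)\int M_{4R}\,e\,dx-o(1),
\end{equation}
uniformly in $t$. Indeed, by precompactness there is at each time a ball $B$, of radius $L=L(\eta)$, with $\int_{B^c}e\le\eta$. The oscillation of $M$ on $B$ is $O((L/R)\inf_BM_{4R})$, and $\int_B\kappa\gtrsim\int_Be$ by Lemma \ref{lem:var}. This handles the integral over $B$.

Outside $B$ we use $\kappa\ge\frac14e-C\rho^2$. On a cube $Q$ of side $R$ we have $\sup_QM\le\inf_QM_{4R}$, and by Sobolev's inequality
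\[
 \int_{Q\setminus B}\rho^2\ls\eta^{1/2}\int_Q|\na|u||^2+R^{-2}\rho .
\]
Summing over a partition into such cubes and using \eqref{err} proves \eqref{loc}.

\subsection{Proof of Theorem \ref{thm:rig}}
Let $j=2\Im(\bar u\na u)$ and $p=\frac12j+n\na\Theta$. Smooth solutions satisfy $\p_t\rho+\na\cdot j=0$ and $\p_tp+\na\cdot\mathbb T=0$, where
\[
 \mathbb T=2\Re(\na u\otimes\na\bar u)+\na\Theta\otimes\na\Theta+\big(\tfrac12n^2-\tfrac12|\na\Theta|^2+n\rho-\tfrac12\Delta\rho\big)\mathrm{Id}.
\]
Let $X(x)=x\chi_R(x)$. The matrix $\na X$ is even and symmetric, and $\na X=\chi_R\mathrm{Id}+O(\ind_{R\le|x|\le2R})$. Define
\[
 Q_1=\iint\rho(y)X(x-y)\cdot p(x)\,dx\,dy,\qquad Q_2=\int Mn\Theta\,dx .
\]
For fixed $R$ these are bounded in time, because $X*\rho$ and $M$ are bounded in $L^4\cap L^\infty$. We have
\begin{align*}
 Q_1'&=\iint\na X(x-y):\big[\rho(y)\mathbb T(x)-j(y)\otimes p(x)\big]\,dx\,dy,\\
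 Q_2'&=\int M(|\na\Theta|^2-n^2-n\rho)+\Theta\na M\cdot\na\Theta+n\Theta\,\p_tM\,dx,\qquad\p_tM=-\na\cdot(\chi_R*j).
\end{align*}
After moving the Laplacian in $\mathbb T$ onto $\na X$, all terms are continuous on $\cH$. Data in $H^\infty\times H^\infty$ give smooth solutions by \cite[Theorem 1.1]{CHN}, so the identities extend to $(u,V)$ by Proposition \ref{prop:gwp}.

Let $\zeta=j/(2|u|)$, with $\zeta=0$ where $u=0$. Then $\Re(\na u\otimes\na\bar u)=\na|u|\otimes\na|u|+\zeta\otimes\zeta$. After symmetrising in $x$ and $y$, the expression $2\rho(y)\zeta(x)\otimes\zeta(x)-\frac12j(y)\otimes j(x)$ becomes $\Gamma\otimes\Gamma$, where
\[
 \Gamma=|u(y)|\zeta(x)-|u(x)|\zeta(y).
\]
Set
\[
 \omega_r(t)=\iint_{|x-y|\le r}|\Gamma|^2+\rho(y)e(x)\,dx\,dy .
\]
By Lemma \ref{lem:decay}, $\omega_r\ls\log r$ for $r\ge2$. The Cauchy--Schwarz inequality gives $\int_{|y-x|\le2R}|j(y)|\,dy\ls M_{2R}(x)^{1/2}$. So the term containing $j(y)\otimes n\na\Theta(x)$, which has no sign, is bounded by a multiple of
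\[
 \int M_{2R}^{1/2}\,e\,dx\ls\omega_{2R}^{1/2}.
\]
In the same way $|\p_tM|\ls R^{-1}M_{2R}^{1/2}$, while $|\na M|\ls R^{-1}M_{2R}$. By \eqref{err} and Lemma \ref{lem:decay}, the terms containing $\Delta\rho$, $\na M$ or $\p_tM$ are $o(1)$ as $R\to\infty$, uniformly in $t$. Collecting the rest, we find
\[
 Q_1'+\tfrac32Q_2'=\iint\chi_R(x-y)|\Gamma|^2\,dx\,dy+\int M\kappa\,dx+O\big(\omega_{2R}-\omega_R+\omega_{2R}^{1/2}\big)+o(1).
\]

We average over $t\in[0,T]$ and let $T\to\infty$ along a fixed ultrafilter. The left side disappears. If $\Omega(r)$ denotes the resulting mean of $\omega_r$, then \eqref{loc} gives
\[
 c\,\Omega(R)\le C\big(\Omega(2R)-\Omega(R)\big)+\big(C\eta^{1/2}+o(1)\big)\Omega(4R)+C\Omega(2R)^{1/2}+o(1).
\]
The function $\Omega$ is non-decreasing, and $1\ls\Omega(R)\ls\log R$ for large $R$. So there are $R_k\to\infty$ with $\Omega(4R_k)/\Omega(R_k)\to1$. If $\Omega$ were unbounded, division by $\Omega(R_k)$ would give $c\le C\eta^{1/2}$, which is false for small $\eta$.

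Thus $\Omega$ is bounded, and there are times $t_k$ with $\omega_k(t_k)\ls1$. Let $(f,g)$ be a strong limit of translates of $(u,V)(t_k)$. Fatou's lemma gives $\|f\|_2^2\|f\|_4^4\ls1$, so $f\in H^1$ by \eqref{inf}. The theorem of Candy and Nakanishi \cite[Theorem 1.1]{CN} states that all solutions with data in $\cW_E\cap(H^1\times L^2)$ scatter in $H^1\times L^2$. Hence the Schr\"odinger component of the solution with data $(f,g)$ tends to zero in $L^4$. But by continuity of the flow it inherits the lower bound \eqref{inf}. This contradiction proves Theorem \ref{thm:rig}.\qed

\section{The uniform bounds}\label{sec:proof}

\subsection{Weak limits}
Let $\cN_E$ be the set of solutions in $\cS_E$ without incoming radiation, in the sense that $e^{-it\Delta}u(t)\wto0$ in $\dot H^1$ as $t\to-\infty$. It is invariant under translations in space and time.

Given $(u_k,V_k)\in\cS_E$ and parameters $t_k,x_k,\la_k$, put $R_kh=\la_k^{-1}h(x_k+\cdot/\la_k)$ and
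\[
 (\tilde u_k,\tilde V_k)(t)=(R_ku_k,\la_k^{-1}R_kV_k)(t_k+t/\la_k^2).
\]
This solves \eqref{Z} with $\alpha_k=1/\la_k$. We call $R_k$ \emph{admissible} if $\la_k\equiv1$ or $\la_k\to0$. Suppose that $h_k$ is bounded in $\dot H^1$ and that $\|(h_k)_{\mu_k}\|_4\gtrsim1$ for some $\mu_k\ls1$, as is the case if $\|h_k\|_*\gtrsim1$. Then \eqref{sob} gives a subsequence and admissible $R_k$, with $\la_k\approx\mu_k$, such that $R_kh_k$ has a non-zero weak limit.

\begin{lemma}\label{lem:limit}
Let $R_k$ be admissible and $s_k\le t_k$, and suppose that $R_ke^{i(t_k-s_k)\Delta}u_k(s_k)\wto0$. If $\la_k\equiv1$, then a subsequence of $(\tilde u_k,\tilde V_k)$ converges weakly, at every time, to an element of $\cN_E$. If $\la_k\to0$, then $\tilde u_k(0)\wto0$.
\end{lemma}
\begin{proof}
Along a subsequence, $\tilde u_k\to U$ weakly in $\dot H^1$ and strongly in $L^p_{loc}$ for $p<4$, locally uniformly in $t$. If $\la_k\equiv1$, then $U$ is the first component of a weak limit in $\cS_E$, by Proposition \ref{prop:gwp}. If $\la_k\to0$, then
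\[
 \Re\tilde V_k+|\tilde u_k|^2=\alpha_k^{-1}\p_t|\na|^{-1}\Im\tilde V_k\to0
\]
in distributions, so $U$ solves \eqref{NLS}. By Lemma \ref{lem:lsc}, each $U(t)$ is the first component of an element of $\cW_E$. Hence $U$ is a strong solution by Lemma \ref{lem:weakNLS}.

We may assume that $\tau_k=\la_k^2(t_k-s_k)\to\tau\in[0,\infty]$. The hypothesis says that $e^{i\tau_k\Delta}\tilde u_k(-\tau_k)\wto0$. If $\tau<\infty$, then $U(-\tau)=0$, so $U\equiv0$. If $\tau=\infty$, then Lemma \ref{lem:past} gives $|\lr{e^{-it\Delta}U(t),w}|\ls_w|t|^{-1}$ for $t\le-1$ and a dense set of $w\in\dot H^{-1}$. In either case $e^{-it\Delta}U(t)\wto0$ as $t\to-\infty$. This proves the first claim. If $\la_k\to0$, then $U$ scatters backwards to the zero state, so its energy vanishes and $U=0$.
\end{proof}

\subsection{Solutions without incoming radiation}

\begin{theorem}\label{thm:liou}
If $(u,V)\in\cN_E$, then $u\equiv0$.
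\end{theorem}
\begin{proof}
Let $\e_1=\e_0^2/2$, with $\e_0$ from Proposition \ref{prop:comp}.

\textbf{Step 1: Compactness.} If $(u_k,V_k)\in\cN_E$, then the hypothesis of Lemma \ref{lem:limit} holds for any admissible $R_k$, provided that the $s_k$ are sufficiently negative. This has two consequences. First, $\|u_\mu(t)\|_4\to0$ as $\mu\to0$, uniformly in $t$ and in $\cN_E$. Second, if $\|u_k(t_k)\|_*\gtrsim1$, then a subsequence of translates $(u_k,V_k)(t_k+\cdot,x_k+\cdot)$ converges weakly to an element of $\cN_E$ with $u\not\equiv0$.

\textbf{Step 2: Dispersion persists.} We claim that if $(u_k,V_k)\in\cN_E$ and $\|u_k(0)\|_*\to0$, then $\sup_{t\ge0}\|u_k(t)\|_*\to0$.

We first prove this for $e^{it\Delta}u_k(0)$. Otherwise $R_ke^{it_k\Delta}u_k(0)$ has a non-zero weak limit for some $t_k\ge0$ and admissible $R_k$. Since $R_ku_k(0)\wto0$, we must have $\la_k^2t_k\to\infty$. But then Lemma \ref{lem:past}, applied to $\tilde u_k$ between $-\infty$ and $-\la_k^2t_k$, shows that the weak limit is zero.

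If the claim fails, then for some $\eta\in(0,\e_1]$, along a subsequence, there is a first time $T_k>0$ with $\|u_k(T_k)\|_*=\eta$. Proposition \ref{prop:comp}(ii) applies on $[0,T_k]$. Choose $\mu_k\ls1/\eta$ with $\|(u_k)_{\mu_k}(T_k)\|_4\ge\eta/2$. The equation gives
\begin{equation}\label{lip}
 \|\p_tu_\mu\|_4\ls\mu^2 .
\end{equation}
So $\|(u_k)_{\mu_k}\|_4\ge\eta/4$ on an interval of length $\gtrsim_\eta1$ ending at $T_k$. This interval lies in $[0,T_k]$ for large $k$, because $\|u_k(0)\|_*\to0$. This contradicts Proposition \ref{prop:comp}(ii).

\textbf{Step 3: A lower bound.} Let $(u,V)\in\cN_E$ with $\sup_t\|u(t)\|_*\le\e_1$. We claim that $u\equiv0$. By Proposition \ref{prop:comp}(i) and \eqref{dod}, $u$ is bounded in $(L^4L^8\cap L^\infty L^4)+L^{2q}L^4$ on $[-T,0]$, uniformly in $T$. Hence $u_\mu\in L^{2q}((-\infty,0];L^\infty)$ for each $\mu$. By \eqref{lip} and \eqref{sob}, $\|u_\mu(t)\|_4\to0$ as $t\to-\infty$. Together with Step 1 this gives $\|u(t)\|_*\to0$ as $t\to-\infty$, and then $u\equiv0$ by Step 2.

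\textbf{Step 4: A minimal element.} Suppose that the theorem fails, and let $E_c$ be the infimum of the energies of the elements of $\cN_E$ with $u\not\equiv0$. By Steps 3 and 1 and Lemma \ref{lem:lsc}, it is attained by some $(u,V)$. By Step 2, $\inf_{t\le0}\|u(t)\|_*>0$.

For any $t_k\le0$, Step 1 shows that a subsequence of translates of $(u,V)(t_k)$ converges weakly to a limit with energy at least $E_c$. By Lemma \ref{lem:lsc} the convergence is strong. So the orbit for $t\le0$ is precompact modulo translations. Take such a limit along some $t_k\to-\infty$. By continuity of the flow, the whole orbit of the solution with these data consists of limits of translates of $(u,V)(t)$, $t\le0$. It is therefore a critical element, contrary to Theorem \ref{thm:rig}.
\end{proof}

\subsection{Proof of the main results}
We first bound the concentration of an arbitrary solution.

\begin{lemma}\label{lem:count}
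For $0<\e\le1$ and $(u,V)\in\cS_E$ we have $\fm_\e(u;[0,\infty))\ls_\e1$.
\end{lemma}
\begin{proof}
There is $\delta=\delta(\e,E)>0$ with the following property: if $t\ge0$, $\mu\le1/\e$ and $\|u_\mu(t)\|_4>\e$, then $\|e^{it\Delta}u_\la(0)\|_4>\delta$ for some $\la\in[\delta\mu,\mu/\delta]$. Otherwise we find $(u_k,V_k)\in\cS_E$, $t_k\ge0$ and admissible $R_k$ such that $R_ke^{it_k\Delta}u_k(0)\wto0$, while $R_ku_k(t_k)$ has a non-zero weak limit. This is impossible by Lemma \ref{lem:limit} and Theorem \ref{thm:liou}. Now Chebyshev's inequality and the endpoint Strichartz estimate give
\[
 \fm_\e(u;[0,\infty))\ls_\delta\sum_\la\la^2\|e^{it\Delta}u_\la(0)\|_{L^2L^4}^2\ls\|\na u(0)\|_2^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Well-posedness is Proposition \ref{prop:gwp}. For $\alpha=1$, \eqref{main} follows from \eqref{dod}, Lemma \ref{lem:count} and Proposition \ref{prop:comp}(i). The general case follows by \eqref{scal}.

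Suppose that $\|u(t_k)\|_4\gtrsim1$ for some $t_k\to\infty$. By \eqref{sob} we may assume that $R_ku(t_k)$ has a non-zero weak limit, where either $R_k$ is admissible or $\la_k\to\infty$. On the other hand $R_ke^{it_k\Delta}f\wto0$, because $\|e^{it\Delta}f\|_4\to0$. The admissible case is excluded by Lemma \ref{lem:limit} and Theorem \ref{thm:liou}.

Let $\la_k\to\infty$. By Lemma \ref{lem:wave}, and since $\|g_\la\|_2\to0$, we have $\sup_{t\ge0}\la^{-2}\|V_\la(t)\|_\infty\to0$ as $\la\to\infty$. So $\tilde V_k\wto0$, and a subsequence of $\tilde u_k$ converges weakly to a free Schr\"odinger solution $U$ with $U(0)\ne0$. But Lemma \ref{lem:past} gives $U(0)=e^{-it\Delta}U(t)\wto0$ as $t\to-\infty$, exactly as in Lemma \ref{lem:limit}. This contradiction proves the decay.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stz}]
The estimate is invariant under \eqref{scal}, so let $\alpha=1$, and work on $[0,T]$. By \eqref{V1} and Lemma \ref{lem:count}, for each $\eta>0$ we have
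\[
 n=n^0+a+b,\qquad n^0=\Re(e^{it|\na|}g),\qquad\|a\|_{L^\infty\cB}\ls\eta,\qquad\|b\|_{L^2L^4}\ls_\eta1,
\]
where $a$ and $b$ are bounded in $L^\infty L^2$ independently of $\eta$. Let $\cI^0$ be the Duhamel operator for the potential $n^0$. By \eqref{chn0} it maps $L^2L^{4/3}$ to $L^2L^4$, with a bound depending only on $E$. For any potential $\cV$,
\[
 \cI^0\cV\cI^0=(1+\cI^0n^0)\,\cI\cV\cI\,(1+n^0\cI^0).
\]
So Theorem \ref{thm:lin}(ii), with time exponent $2$, holds for $\cI^0$ as a map from $L^2L^{4/3}$ to $L^2L^4$. Now $\psi=h+\cI^0[(a+b)\psi]$, where $h$ solves the equation with potential $n^0$ and the same datum and forcing as $\psi$. For small $\eta=\eta(E)$, the proof of Proposition \ref{prop:lin}, with $\cI^0$ in place of $\cI$, gives $\|\psi\|_{L^2L^4}\ls\|h\|_{L^2L^4}$, uniformly in $T$. Applying \eqref{chn0} to $h$, and then to $\psi$, completes the proof.
\end{proof}

\end{document}
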